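\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\newcommand{\tv}{\mathbf{t}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xh}{\hat{X}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\allowdisplaybreaks
\title{A Short Proof of Duncan's Theorem for\\ Directed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Weissman--Kim--Permuter identity, which equates the directed information across a continuous-time white Gaussian noise channel with feedback to half the integrated causal estimation error. The directed information along a time partition is written as the supremum of a quadratic functional of step processes, and the infimum over partitions is evaluated by delaying these processes. Girsanov's theorem, mismatched estimation, and differentiation of the directed information are not needed. For an arbitrary adapted input of finite average power, the identity is shown to hold if and only if the directed information is finite. Every case in which it is true is therefore covered. An example shows that the regularity assumption in the original statement, taken literally, does not guarantee finiteness.
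\end{abstract}

\begin{IEEEkeywords}
Causal estimation, continuous time, directed information, Duncan's theorem, feedback, Gaussian channel, relative entropy.
\end{IEEEkeywords}

\section{Introduction}

Massey's directed information~\cite{Massey90} takes the place of mutual information when the input of a channel can react to its output. Weissman, Kim, and Permuter~\cite{WKP} carried it over to continuous time and connected it with estimation in the Gaussian channel $dY_t=X_t\,dt+dB_t$. Duncan~\cite{Duncan} had shown that half the integrated causal mean squared error equals $I(X_0^T;Y_0^T)$ when the input is independent of the noise. Kadota, Zakai, and Ziv~\cite{KZZ} had allowed feedback, with a message in place of $X_0^T$ in the mutual information. The central result of~\cite{WKP}, Theorem~2 there, needs neither independence nor a message. It asserts that, under a regularity assumption,
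\begin{equation}\label{eq:main}
I(X_0^T\to Y_0^T)=\frac12\int_0^T E\bigl[(X_t-E[X_t|Y_0^t])^2\bigr]\,dt .
\end{equation}

The argument in~\cite{WKP} has two parts. A differentiation theorem for $t\mapsto I(X_0^t\to Y_0^t)$ is proved first, and this is where regularity enters. The derivative is then computed from a formula for mismatched estimation~\cite{Weissman10}, which rests on Girsanov's theorem. That formula is applied conditionally on a future segment of the input, although under feedback the noise need not remain Brownian after such conditioning. Some assumption is known to be necessary. Liu and Han~\cite{LiuHan} observed that the input $X_t=-Y_t$ has infinite directed information, and Newton~\cite{Newton} noted a similar divergence for Gaussian diffusions that share noise. Both papers go on to propose other definitions of directed information.

This paper keeps the definition of~\cite{WKP} and makes two contributions.
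\begin{itemize}
\item We prove \eqref{eq:main} from one lemma and the continuity of translations in $L^2$. Every integral against $dY$ or $dB$ in the proof is a finite sum, and the only divergence computed explicitly is the one between two scalar Gaussian laws.
\item We replace the regularity assumption by finiteness of the directed information, which is necessary for \eqref{eq:main}. This also corrects the original statement, since the input $X_t=Y_{t/2}$ satisfies its hypotheses and violates \eqref{eq:main}.
\end{itemize}

The lemma is a dual form of F\"ollmer's formula for relative entropy on Wiener space~\cite{Follmer}, and the ideas in its proof are known. Obtaining a drift from Jensen's inequality and the Riesz representation theorem is the method of L\'eonard~\cite{Leonard}. Lower semicontinuity is used for the opposite bound in \cite{BoueDupuis,Lehec,Fischer}, together with Girsanov's theorem, for which we substitute the familiar Gaussian chain rule computation. In mathematical finance, identities of this type express the extra logarithmic utility of an insider as an information; see Ankirchner, Dereich, and Imkeller~\cite{ADI}. The process $\alpha$ below is an information drift in their sense, and its orthogonality to adapted processes appears in \cite[Lemma~1.6]{ADI}. Their time partitions produce increasing filtrations, whereas those in directed information produce decreasing ones. What we add is the delay argument that handles this limit, and with it the exact condition for \eqref{eq:main}.

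Section~\ref{sec:def} fixes definitions and lists the textbook facts that we use. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:example}, which the proof does not depend on, examines the regularity assumption of~\cite{WKP}. Section~\ref{sec:conclusion} concludes.

\section{Definitions and Standard Facts}\label{sec:def}

Logarithms are natural, processes are jointly measurable, and $\sigma$-fields on the underlying probability space are completed by its null sets. We write $X_a^b=\{X_s\colon a\le s<b\}$. Conditional mutual information between arbitrary random objects is understood as in~\cite{Wyner}, and obeys the chain rule.

\begin{definition}[\cite{WKP}]
For a partition $\tv$ given by $0=t_0<t_1<\cdots<t_n=T$, let
\begin{equation}\label{eq:It}
I_\tv(X_0^T\to Y_0^T):=\sum_{i=1}^n I(Y_{t_{i-1}}^{t_i};X_0^{t_i}\,|\,Y_0^{t_{i-1}}).
\end{equation}
The \emph{directed information} is $I(X_0^T\to Y_0^T):=\inf_\tv I_\tv(X_0^T\to Y_0^T)$.
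\end{definition}

Besides the chain rule, convexity, and the data processing inequality, we use three properties of relative entropy \cite{Pinsker,DupuisEllis}.
\begin{enumerate}
\item[(D1)] \emph{Jensen's inequality:} If $f\in L^1(P)$ and $E_Q[e^f]=1$, then $E_P[f]\le D(P\|Q)$.
\item[(D2)] \emph{Lower semicontinuity:} If $P_n\to P$ weakly on $\mathbb{R}^d$, then $D(P\|Q)\le\liminf_n D(P_n\|Q)$.
\item[(D3)] \emph{Quantization:} $D(P\|Q)$ is the supremum of the relative entropies on finite partitions drawn from any fixed algebra that generates the $\sigma$-field.
\end{enumerate}

For processes on an interval $[a,b)$, let $\ip{g}{h}=E\int_a^b g_th_t\,dt$, and let $L^2$ be the corresponding Hilbert space, with norm $\|\cdot\|$. A \emph{step process} for a filtration $\{\Gc_t\}$ has the form
\begin{equation}\label{eq:step}
h=\sum_{j=1}^m h_j1_{[s_{j-1},s_j)},\qquad a=s_0<\cdots<s_m=b,
\end{equation}
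where $h_j$ is bounded and $\Gc_{s_{j-1}}$-measurable. For such $h$, the symbol $\int h\,dY$ denotes the sum $\sum_j h_j(Y_{s_j}-Y_{s_{j-1}})$. We need three more facts.
\begin{enumerate}
\item[(S1)] \emph{Density} \cite[Sec.~3.2]{KS}: The closure of the step processes in $L^2$ consists of the adapted processes in $L^2$, and each of these has a progressively measurable representative. (To approximate a process, replace it on each cell of a fine uniform grid by its average over the preceding cell, and truncate.)
\item[(S2)] \emph{L\'evy's characterization} \cite[Th.~3.3.16]{KS}: If $W$ is a continuous $\{\Gc_t\}$-martingale on $[a,b]$ with $W_a=0$ and quadratic variation $t-a$, then $W_t-W_s$ is $\mathrm{N}(0,t-s)$ and independent of $\Gc_s$ for $s<t$.
\item[(S3)] \emph{Riesz representation:} Let $L$ be a linear functional on a subspace $\Sc$ of $L^2$. Then $\sup_{h\in\Sc}\{L(h)-\half\|h\|^2\}$ is finite if and only if $L=\ip{g}{\cdot}$ on $\Sc$ for some $g$ in the closure of $\Sc$, and in that case it equals $\half\|g\|^2$. (Scaling $h$ shows that a finite supremum makes $L$ bounded. Completing the square gives the value.)
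\end{enumerate}

\section{Directed Information and Causal Estimation in the Gaussian Channel}\label{sec:main}

Let $\{\Fc_t\}$ be a filtration and let $B$ be a standard Brownian motion with respect to it. Thus $B$ is adapted and $B_t-B_s$ is independent of $\Fc_s$ for $s<t$.

\begin{theorem}\label{th:main}
Let $X$ be adapted to $\{\Fc_t\}$ with $\int_0^TE[X_t^2]\,dt<\infty$, and let $Y_t=\int_0^tX_s\,ds+B_t$. Then \eqref{eq:main} holds if and only if $I(X_0^T\to Y_0^T)<\infty$, that is, if and only if the sum \eqref{eq:It} is finite for at least one partition.
\end{theorem}

No message, feedback delay, or continuity of the input is assumed. For the proof, let $\Xh_t$ be a jointly measurable version of $E[X_t|Y_0^t]$, and for a step process $h$ put
\begin{equation}\label{eq:J}
J(h):=E\int h\,dY-\half\|h\|^2=\ip{X}{h}+E\int h\,dB-\half\|h\|^2 .
\end{equation}
The term $E\int h\,dB$ vanishes when $h$ is a step process for $\{\Fc_t\}$. The following lemma expresses each summand of \eqref{eq:It} through $J$.

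\begin{lemma}\label{lem:var}
For $0\le a<b\le T$ and any random object $V$,
\begin{equation}\label{eq:var}
I(Y_a^b;V\,|\,Y_0^a)+\frac12\int_a^bE[\Xh_t^2]\,dt=\sup_hJ(h),
\end{equation}
where $h$ ranges over the step processes on $[a,b)$ for $\Gc_t=\sigma(V,Y_0^t)$. Both sides may be infinite.
\end{lemma}

\begin{IEEEproof}
Let $U=(V,Y_0^a)$ and $Z_t=Y_t-Y_a$ for $a\le t\le b$. Since $Y$ is continuous, $\Gc_t=\sigma(U,Z_s\colon a\le s\le t)$. Let $\mu$ be the law of a Brownian motion on $[a,b]$ started from $0$. We claim that
\begin{equation}\label{eq:K}
K(V):=D(P_{U,Z}\|P_U\times\mu)=\sup_hJ(h).
\end{equation}

For a step process $h$, write $\int h\,dY-\half\int_a^bh_t^2\,dt=f(U,Z)$ by expressing each $h_j$ as a bounded function of $U$ and of $Z$ up to time $s_{j-1}$. Under $P_U\times\mu$, integrating out the Gaussian increments from last to first gives $E[e^f]=1$. Hence $J(h)\le K(V)$ by (D1).

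For the reverse inequality we may assume that the supremum is finite. By (S3) it equals $\half\|g\|^2$, where $g$ is a limit of step processes and $E\int h\,dY=\ip{g}{h}$ for every step process $h$. The choices $h=1_A1_{[s,t)}$ with $A\in\Gc_s$ show that
\[
W_t:=Z_t-\int_a^tg_s\,ds
\]
is a $\{\Gc_t\}$-martingale. It differs from $B$ by a continuous process of bounded variation, so its quadratic variation is $t-a$ and (S2) applies.

Fix a finite quantization $[U]$ of $U$ and a finite set $F\subset(a,b]$, and let the subscript $F$ denote sampling at these times. For a step process $h$, written as in \eqref{eq:step} on a grid containing $F$, let $Z^h_t=W_t+\int_a^th_s\,ds$ and $\Delta_j=s_j-s_{j-1}$. Given $\Gc_{s_{j-1}}$, the $j$th increment of $Z^h$ has law $\mathrm{N}(h_j\Delta_j,\Delta_j)$, whose divergence from $\mathrm{N}(0,\Delta_j)$ is $\half h_j^2\Delta_j$. The earlier increments and $[U]$ are $\Gc_{s_{j-1}}$-measurable. Data processing, the chain rule, and convexity therefore give
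\[
D(P_{[U],Z^h_F}\|P_{[U]}\times\mu_F)\le\sum_j\half E[h_j^2]\Delta_j=\half\|h\|^2 .
\]
Now let $h\to g$ in $L^2$. Since $E[(Z^h_t-Z_t)^2]\le(b-a)\|h-g\|^2$, property (D2) yields $D(P_{[U],Z_F}\|P_{[U]}\times\mu_F)\le\half\|g\|^2$. Taking the supremum over $[U]$ and $F$ proves \eqref{eq:K}, by (D3).

Finally, by the chain rule,
\[
K(V)=I(V,Y_0^a;Z)+D(P_Z\|\mu)=I(Y_a^b;V\,|\,Y_0^a)+K(0),
\]
where $K(0)$ is the value for constant $V$. In that case $\Gc_t=\sigma(Y_0^t)\subset\Fc_t$, so $E\int h\,dY=\ip{X}{h}=\ip{\Xh}{h}$. Thus $K(0)=\half\int_a^bE[\Xh_t^2]\,dt$ by \eqref{eq:K}, (S1), and (S3).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
We work on $[0,T)$ and abbreviate \eqref{eq:It} to $I_\tv$. The right side of \eqref{eq:main} equals $\half\|X\|^2-\half\|\Xh\|^2<\infty$, so finiteness is necessary.

For a partition $\tv$, let $\Sc_\tv$ be the space of step processes for the filtration that equals $\sigma(X_0^{t_i},Y_0^t)$ at $t\in[t_{i-1},t_i)$. This space shrinks when $\tv$ is refined. Its members can be chosen separately on each cell, so summing Lemma~\ref{lem:var} over the cells, with $V=X_0^{t_i}$ on the $i$th, gives
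\begin{equation}\label{eq:sum}
I_\tv+\half\|\Xh\|^2=\sup_{h\in\Sc_\tv}J(h).
\end{equation}
We must show that the infimum of the right side over $\tv$ is $\half\|X\|^2$.

Every $\Sc_\tv$ contains the space $\Sc$ of step processes for the filtration $\sigma(X_s,Y_s\colon s\le t)\subset\Fc_t$. On $\Sc$ we have $J(h)=\ip{X}{h}-\half\|h\|^2$, and $X$ is in the closure of $\Sc$ by (S1). Hence the right side of \eqref{eq:sum} is at least $\half\|X\|^2$.

For the upper bound, fix a partition $\sv$ with $I_\sv<\infty$. By \eqref{eq:sum} and (S3), there is $g\in L^2$ with $E\int h\,dY=\ip{g}{h}$ on $\Sc_\sv$. Put $\alpha=g-X$. Then $E\int h\,dB=\ip{\alpha}{h}$ on $\Sc_\sv$, and in particular $\alpha$ is orthogonal to $\Sc$. Extend $\alpha$ by zero to $[T,\infty)$ and let $\alpha^\delta_t=\alpha_{t+\delta}$.

Let $\tv$ be a refinement of $\sv$ whose cells have length at most $\delta$, and let $h\in\Sc_\tv$. Each $h_t$ depends on $Y$ before time $t$ and on $X$ before time $t+\delta$ only. The delayed process $t\mapsto h_{t-\delta}$, set to zero on $[0,\delta)$, therefore belongs to $\Sc$. It is orthogonal to $\alpha$, which says that $\ip{\alpha^\delta}{h}=0$. Consequently,
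\begin{equation}\label{eq:delay}
J(h)=\ip{X+\alpha-\alpha^\delta}{h}-\half\|h\|^2\le\half\|X+\alpha-\alpha^\delta\|^2\qquad\text{for all }h\in\Sc_\tv .
\end{equation}
Translation is continuous in $L^2$, so the right side tends to $\half\|X\|^2$ as $\delta\to0$.
\end{IEEEproof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item The proof applies unchanged to partitions of any $[a,b)\subset[0,T)$, with the histories in \eqref{eq:It} still starting at time $0$. The sums do not increase under refinement, by \eqref{eq:sum}, and their infimum, if finite, is $\half\int_a^bE[(X_t-\Xh_t)^2]\,dt$.

\item Finiteness is automatic in communication with delayed feedback. Let $X_t$ be a function of an $\Fc_0$-measurable message $M$ and of $Y_0^{t-\Delta}$, where $\Delta>0$. If the cells of $\tv$ have length at most $\Delta$, the members of $\Sc_\tv$ are step processes for $\{\Fc_t\}$, and \eqref{eq:sum} is at most $\half\|X\|^2$.

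\item The formulas of Duncan and of Kadota, Zakai, and Ziv were not used. They follow from Lemma~\ref{lem:var} on $[0,T)$ with $V=X_0^T$ and $V=M$, respectively, since in their settings the supremum in \eqref{eq:var} is $\half\|X\|^2$.
\end{enumerate}
\end{remarks}

\section{Example: Feedback with a Vanishing Delay}\label{sec:example}

In place of finiteness, \cite[Th.~2]{WKP} makes the following assumption.
\begin{enumerate}
\item[(R)] For every $t\in(0,T)$, the finite limit
\begin{equation}\label{eq:rate}
i_t:=\lim_{\delta\to0^+}\frac1\delta I(Y_t^{t+\delta};X_0^{t+\delta}\,|\,Y_0^t)
\end{equation}
exists and is continuous at $t$, and the convergence is uniform on $[t,t+\gamma)$ for some $\gamma=\gamma(t)>0$.
\end{enumerate}
If the convergence is required to be uniform on all of $[0,T)$, then every term of \eqref{eq:It} is finite for a sufficiently fine partition, and Theorem~\ref{th:main} gives \eqref{eq:main}. The local form (R) is not enough.

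\begin{example}\label{ex:half}
Let $X_t=Y_{t/2}$. Picard iteration gives a unique continuous adapted solution of $Y_t=\int_0^tY_{s/2}\,ds+B_t$. By Gronwall's inequality $\sup_{t\le T}|Y_t|\le e^T\sup_{t\le T}|B_t|$, so the input has finite average power. For $0\le t<t+\delta\le T$,
\begin{equation}\label{eq:example}
I(Y_t^{t+\delta};X_0^{t+\delta}\,|\,Y_0^t)=
\begin{cases}
0&\text{if }\delta\le t,\\
\infty&\text{if }\delta>t.
\end{cases}
\end{equation}
In the first case, $X_0^{t+\delta}$ is a function of $Y_0^t$. In the second, choose $s$ with $t<s<(t+\delta)/2$. Both $X_0^{t+\delta}$ and $Y_t^{t+\delta}$ determine $Y_s$. The conditional law of $Y_s$ given $Y_0^t$ has a density, because $K(0)<\infty$ in the proof of Lemma~\ref{lem:var}, and so $I(Y_s;Y_s\,|\,Y_0^t)=\infty$.

The first case of \eqref{eq:example} shows that (R) holds with $i_t=0$. The second shows that the first term of \eqref{eq:It} is infinite for every partition. Thus $I(X_0^T\to Y_0^T)=\infty$, while the causal estimation error is zero.
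\end{example}

The examples of \cite{LiuHan,Newton} have $i_t=\infty$ and are excluded by (R), whereas Example~\ref{ex:half} is not. It also shows that the information in a single cell need not equal half the estimation error over that cell, which is an intermediate step in~\cite{WKP}. The consequence of (R) that does hold without further assumptions is the differential form of \eqref{eq:main}.

\begin{proposition}\label{prop:rate}
Let $X$ and $Y$ be as in Theorem~\ref{th:main} and assume (R). Then $i_t=\half E[(X_t-\Xh_t)^2]$ for almost every $t$, whether or not the directed information is finite.
\end{proposition}

\begin{IEEEproof}
Write $m_t=\half E[(X_t-\Xh_t)^2]$. Fix $a\in(0,T)$ and $b$ with $a<b<\min\{a+\gamma(a),T\}$. By uniform convergence, the sum \eqref{eq:It} over a partition of $[a,b)$ differs from a Riemann sum of the continuous function $i_t$ by an amount that vanishes with the mesh. Refinement does not increase these sums, so their infimum is $\int_a^bi_t\,dt<\infty$. By Remark~1 it also equals $\int_a^bm_t\,dt$. The continuous function $t\mapsto\int_{T/2}^t(i_s-m_s)\,ds$ is thus constant on a right neighborhood of every point of $(0,T)$. It is therefore constant, and the claim follows.
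\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conclusion}

For an adapted input of finite average power, the directed information across the Gaussian channel is either infinite or equal to half the integrated causal estimation error. A time partition reveals the input slightly ahead of time, and under feedback this preview carries information about the noise. Once that information is finite for one partition, it is represented by a single process $\alpha\in L^2$, and \eqref{eq:delay} controls it on all finer partitions by $\|\alpha-\alpha^\delta\|$. The Poisson identity and the coding theorem of~\cite{WKP} are separate results and have not been treated here.

\end{document}
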